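\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{A short proof of the converse of Doob's convergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Ca}{{\it\Pi}^{1}_{1}}
\newcommand{\Borel}{{\it\Delta}^{1}_{1}}
\newcommand{\ca}{{\bf\Pi}^{1}_{1}}
\newcommand{\borathree}{{\bf\Sigma}^{0}_{3}}
\newcommand{\osc}{\operatorname{osc}}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.}\ }{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~03E15, 60G42}

\ufootnote{{\it Keywords and phrases.}~martingale, set of divergence, savings property, null set, $G_{\delta\sigma}$ set}

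\noindent {\bf Abstract.} Lecomte and Zelen\'y showed that the sets of divergence of bounded martingales on the Cantor space are exactly the $G_{\delta\sigma}$ null sets. We give a short proof, in which the only tools are the outer regularity of the measure and Doob's theorem itself. Iterating Doob's theorem produces a martingale which tends to infinity on a given null set and has a limit, finite or not, at every point. The required martingale is then obtained by copying its increments with alternating signs. The same construction gives the effective and uniform version of the result, in a more general form, and the $\ca$-completeness of the set of everywhere converging martingales.

\section{Introduction}

Our notation is that of [K]. In particular, $N_s$ is the {\bf cylinder} of all $\beta\in 2^\omega$ extending $s\in 2^{<\omega}$. We write $\lambda$ for the usual product measure on $2^\omega$, and ``null'' always refers to $\lambda$.

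\begin{defi} A {\bf martingale} is a map $f:2^{<\omega}\rightarrow\mathbb{R}$ such that $f(s0)+f(s1)=2f(s)$ for all $s$. We write $\cal M$ for the compact space of martingales with values in $[0,1]$.\end{defi}

\begin{defi} The {\bf oscillation} of $f$ at $\beta\in 2^\omega$ is
$$\osc (f,\beta ):=\inf_{n}\ \sup_{i,j\geq n}\ \vert f(\beta\vert i)-f(\beta\vert j)\vert .$$
The {\bf set of divergence} $D(f)$ consists of the points of positive oscillation, i.e., of the $\beta$ for which $\big( f(\beta\vert l)\big)_{l\in\omega}$ has no finite limit.\end{defi}

Doob's convergence theorem says that $D(f)$ is null whenever $f$ is a nonnegative martingale (see Chapter XI in [D]). Moreover $D(f)$ is $\borathree$, since
\begin{equation}\label{code}
D(f)=\bigcup_{p\in\omega}\ \bigcap_{n\in\omega}\ \big\{\beta\in 2^\omega\mid\exists i,j\geq n~~\vert f(\beta\vert i)-f(\beta\vert j)\vert >2^{-p}\big\} .
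\end{equation}
Answering a question of Louveau, Lecomte and Zelen\'y proved that there is no other restriction (Theorem 1.3 in [Le-Z]).

\begin{thm} \label{main} For $B\subseteq 2^\omega$, the following are equivalent:\smallskip

\noindent (a) $B$ is a null $\borathree$ set,\smallskip

\noindent (b) $B=D(f)$ for some $f\in {\cal M}$.\end{thm}

It is easy to make a bounded martingale diverge on $B$. The difficulty is to make it converge at {\it every} other point. The proof in [Le-Z] follows Zahorski's work on sets of non-differentiability [Za], for which a simplified treatment is given in [Fo-P]. It passes through the Lebesgue density theorem, the Lusin-Menchoff lemma, the density topology and a Urysohn lemma for that topology, and then integrates an alternating series of density-continuous functions. Theorem \ref{main} also follows from Karagulyan's general theorem on sequences of operators with the localization property (Theorem 1.1 in [Ka2]). Its version on $[0,1]$, which covers Fourier-Haar series, is earlier than [Le-Z] (see [Ka1]).\bigskip

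Our proof, which is all in Section 2, takes place on the tree $2^{<\omega}$ and uses none of these results. We start with a martingale tending to infinity on a given null set. It may diverge elsewhere, but only on another null set. So we add a second martingale tending to infinity on that set, then a third one, and so on. The sum $M$ has a limit in $[0,\infty ]$ everywhere (Lemma \ref{limit}). A martingale which copies the increments of $\pm M$ until it reaches a barrier must then either reach the barrier or converge, and this removes the difficulty.\bigskip

Several of the ingredients are known. Lemma \ref{ville} is Ville's theorem [V], combined with the savings property used in algorithmic randomness (see [B-Mi-N]). Turning such a martingale into a bounded oscillating one by means of up and down phases is an idea from [F-KH-N-S], where exact sets of divergence are not at issue. The final summation is essentially Lemma 2.8 in [Le-Z]. The closest relative of Lemma \ref{limit} that we know is a game-theoretic form of Doob's theorem for supermartingales, proved with upcrossings (Proposition 19 in [T-DB-dC]; see also [S-Vo-Ta]). What we add is the iteration in Lemma \ref{limit}, and the observation that its conclusion, together with a waiting rule, makes the up and down construction exact.\bigskip

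In Section 3 we check that the construction is effective and uniform.

\begin{thm} \label{eff} Let $B$ be a $\Borel$ subset of $\omega^\omega\times 2^\omega$ whose vertical sections are null and $\borathree$. Then there is a $\Borel$-recursive map $F:\omega^\omega\rightarrow [0,1]^{2^{<\omega}}$ such that $F(\alpha )\in {\cal M}$ and $D\big( F(\alpha )\big) =B_\alpha$ for all $\alpha$.\end{thm}

This contains Lemma 3.10 in [Le-Z], where the sections are $G_\delta$ subsets of one fixed null set. In Section 4 we recover the first application given there, with a direct continuous reduction.

\begin{thm} \label{complete} The set ${\cal P}:=\{ f\in {\cal M}\mid D(f)=\emptyset\}$ is $\ca$-complete.\end{thm}

\section{Null $\borathree$ sets}

{\bf Notation.} We set $\lambda_s(V):=\lambda (V\cap N_s)/\lambda (N_s)$, so that $s\mapsto\lambda_s(V)$ is a martingale for each open set $V$. Such a set is the disjoint union of the maximal cylinders it contains, which we call its {\bf pieces}.

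Let $\cal S$ be the set of nonnegative martingales $M$ with $M(\emptyset )\leq 1$ which have the {\bf savings property}
$$M(t)\geq M(s)-1\quad\mbox{whenever }s\subseteq t.$$
If $M\in {\cal S}$, then the two increments $M(s\varepsilon )-M(s)$, $\varepsilon\in 2$, are opposite and at least $-1$, so they lie in $[-1,1]$. In particular $M(s)\leq 1+\vert s\vert$, and $\cal S$ is closed under countable convex combinations.\bigskip

We begin with a form of Ville's theorem.

\begin{lem} \label{ville} Let $A\subseteq 2^\omega$ be null. Then there is $M\in {\cal S}$ such that $M(\beta\vert l)\rightarrow\infty$ for each $\beta\in A$.\end{lem}

\begin{pf} We define open sets $2^\omega =V_0\supseteq V_1\supseteq\cdots\supseteq A$. Inside each piece $N_t$ of $V_n$, choose an open set containing $A\cap N_t$ and of measure at most $\lambda (N_t)/2$, and let $V_{n+1}$ be the union of these sets. Then $\lambda (V_n)\leq 2^{-n}$, so
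$$M(s):=\frac{1}{2}\sum_{n\in\omega}\lambda_s(V_n)$$
is a nonnegative martingale with $M(\emptyset )\leq 1$.

Let $e(s)$ be the least $n$ with $N_s\not\subseteq V_n$. If $n<e(s)$, then $\lambda_s(V_n)=1$. If $n\geq e(s)$, then $V_n\cap N_s$ is a union of pieces of $V_n$, so that $\lambda_s(V_{n+1})\leq\lambda_s(V_n)/2$. Hence
$$e(s)/2\leq M(s)\leq e(s)/2+1.$$
As $e$ is nondecreasing along every branch and tends to infinity along the points of $A$, we are done.\end{pf}

The key step is to get control of all the other points.

\begin{lem} \label{limit} Let $A\subseteq 2^\omega$ be null. Then there is $M\in {\cal S}$ such that $\lim_l M(\beta\vert l)$ exists in $[0,\infty ]$ for every $\beta\in 2^\omega$, and is infinite if $\beta\in A$.\end{lem}

\begin{pf} Lemma \ref{ville} gives $M_0\in {\cal S}$ tending to infinity on $A$ and, inductively, $M_{k+1}\in {\cal S}$ tending to infinity on $D(M_k)$, which is null by Doob's theorem. We set
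$$M:=\sum_{k\in\omega}2^{-k-1}M_k\in {\cal S}.$$
If $\beta$ is in $A$ or in some $D(M_k)$, then one of these nonnegative terms tends to infinity along $\beta$, and so does $M$.

Otherwise, every $M_k$ has a finite limit along $\beta$. Fix $K\in\omega$. The sum of the terms with $k<K$ converges along $\beta$. By the savings property, the sum of the remaining terms never falls more than $2^{-K}$ below any of its earlier values. Thus
$$\liminf_l M(\beta\vert l)\geq\limsup_l M(\beta\vert l)-2^{-K}.$$
As $K$ is arbitrary, the limit exists in $[0,\infty ]$.\end{pf}

We can now treat $G_\delta$ sets.

\begin{lem} \label{fold} Let $G\subseteq 2^\omega$ be a null $G_\delta$ set. Then there is a martingale $g$ with values in $[-3,3]$ such that $\osc (g,\beta )\geq 2$ if $\beta\in G$, and $\osc (g,\beta )=0$ if $\beta\notin G$.\end{lem}

\begin{pf} Write $G=\bigcap_{n\in\omega}U_n$ with $U_n$ open, and let $M$ be given by Lemma \ref{limit} for some null set containing $G$. We proceed in rounds. In round $n$, we wait until the current cylinder is contained in $U_n$, and then copy the increments of $(-1)^nM$ until $(-1)^ng\geq 1$. Formally, we define $g$ and the round number $r$ by $g(\emptyset ):=r(\emptyset ):=0$ and, if $r(s)=n$ and $\varepsilon\in 2$,
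$$g(s\varepsilon ):=\begin{cases}
g(s)+(-1)^n\big( M(s\varepsilon )-M(s)\big) & \mbox{if }N_s\subseteq U_n,\\
g(s) & \mbox{otherwise,}\end{cases}$$
$$r(s\varepsilon ):=\begin{cases}
n+1 & \mbox{if }(-1)^ng(s\varepsilon )\geq 1,\\
n & \mbox{otherwise.}\end{cases}$$
Then $g$ is a martingale with increments in $[-1,1]$. Fix $\beta\in 2^\omega$. Round $n$ is the interval of those $l$ with $r(\beta\vert l)=n$, and when discussing it we write $x_l:=(-1)^ng(\beta\vert l)$. During this round, $x_l$ is constant until $N_{\beta\vert l}\subseteq U_n$, and from then on has the same increments as $M(\beta\vert l)$.\bigskip

\noindent $\bullet$ Each round starts with $x_l\in [-2,0]$. This is clear for round $0$. If it holds for round $n$, then $x_l<1$ throughout that round. So the step ending the round, if there is one, brings $x_l$ into $[1,2]$, and the change of sign gives the claim for round $n+1$. By the savings property, $x_l$ never falls more than $1$ below its starting value during a round. Therefore $\vert g(\beta\vert l)\vert\leq 3$ for all $l$.\bigskip

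\noindent $\bullet$ Assume that every round ends. Then $g$ moves in every round, so $\beta$ is in every $U_n$, and $\beta\in G$. The rounds end alternately with $g\geq 1$ and $g\leq -1$, so $\osc (g,\beta )\geq 2$.\bigskip

\noindent $\bullet$ Assume that round $n$ never ends. If $\beta\notin U_n$, then $\beta\notin G$ and $g(\beta\vert l)$ is eventually constant. If $\beta\in U_n$, then $x_l-M(\beta\vert l)$ is eventually constant. As $x_l<1$, the limit of $M(\beta\vert l)$, which exists, is finite. So again $\beta\notin G$ and $g(\beta\vert l)$ converges.\end{pf}

\begin{pf}[Proof of Theorem \ref{main}] The implication (b) $\Rightarrow$ (a) is Doob's theorem together with (\ref{code}). Conversely, write $B=\bigcup_{p\in\omega}G_p$, where each $G_p$ is a null $G_\delta$ set. Let $g_p$ be given by Lemma \ref{fold} for $G_p$, and
$$f:=\frac{1}{2}+\sum_{p\in\omega}7^{-p-1}g_p.$$
The series converges uniformly and $\vert f-\frac{1}{2}\vert\leq\frac{3}{6}$, so $f\in {\cal M}$. If $\beta\notin B$, then every term converges along $\beta$, and hence so does $f$. If $\beta\in B$, let $p$ be least with $\beta\in G_p$. The terms before the $p$-th one converge along $\beta$, and the $p$-th one has oscillation at least $2\cdot 7^{-p-1}$. The sum of the later terms is bounded in absolute value by $\frac{1}{2}\cdot 7^{-p-1}$, so its oscillation is at most $7^{-p-1}$. Thus $\osc (f,\beta )\geq 7^{-p-1}>0$, and $D(f)=B$.\end{pf}

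\section{The effective and uniform version}

Our reference for effective descriptive set theory is [M].\bigskip

\noindent {\bf Notation.} A {\bf code} is a set $c\subseteq\omega^2\times 2^{<\omega}$. We set $U^c_{p,n}:=\bigcup\{ N_s\mid (p,n,s)\in c\}$ and $B^c:=\bigcup_p\bigcap_nU^c_{p,n}$.\bigskip

Two standard results are needed, and only in order to find codes for the sections of $B$.\bigskip

\noindent $\bullet$ (Louveau [L]) If a subset of $2^\omega$ is both $\Borel (\alpha )$ and $\borathree$, then it is $B^c$ for some code $c\in\Borel (\alpha )$.\smallskip

\noindent $\bullet$ (4D.6 in [M]) If $P$ is a $\Ca$ relation and for each $\alpha$ there is $c\in\Borel (\alpha )$ with $P(\alpha ,c)$, then such a $c$ is given by a $\Borel$-recursive function of $\alpha$.\bigskip

\begin{pf}[Proof of Theorem \ref{eff}] The relation ``$B_\alpha =B^c$'' is $\Ca$, so these results give a $\Borel$-recursive map $\alpha\mapsto c(\alpha )$ with $B_\alpha =B^{c(\alpha )}$. Given a code $c$ of a null set, we run the construction of Section 2 with $G_p:=\bigcap_nU^c_{p,n}$, applying Lemma \ref{limit} to $A:=B^c$.\bigskip

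\noindent $\bullet$ The only choice left is that of the open sets in Lemma \ref{ville}. That lemma is applied to $B^c$ and to the sets $D(M_k)$, and (\ref{code}) provides a code for $D(M_k)$ which is arithmetical in $M_k$. So we may suppose that we are given a code $d$ for the null set $A$ of Lemma \ref{ville}. Inside a piece $N_t$ we then choose
$$N_t\cap\bigcup_{p\in\omega}\ \bigcap_{n\leq m(p)}U^d_{p,n},$$
where $m(p)$ is the least $m$ with $\lambda\big(\bigcap_{n\leq m}U^d_{p,n}\big)\leq 2^{-\vert t\vert -p-2}$. This number exists since $\bigcap_nU^d_{p,n}$ is null. The chosen set is open, contains $A\cap N_t$, and has measure at most $\lambda (N_t)/2$.\bigskip

\noindent $\bullet$ Represent open sets by the set of cylinders they contain, and real numbers by their rational cuts. If $V$ is the union of a given family of cylinders, then its representation, its pieces and the numbers $\lambda_s(V)$ are uniformly arithmetical in that family, by compactness and continuity of $\lambda$. So each of the countably many codes, open sets, martingales and round numbers in the construction is arithmetically defined from $c$ and the objects built before it, uniformly in its indices. Let $R(c,w)$ say that $w$ is a list of such objects satisfying all these definitions. Then $R$ is arithmetical and, if $B^c$ is null, exactly one $w$ satisfies $R(c,w)$. This list contains the final martingale $f^w\in {\cal M}$, and $D(f^w)=B^c$.\bigskip

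\noindent $\bullet$ We set $F(\alpha ):=f^w$, where $R\big( c(\alpha ),w\big)$. The map $F$ is total and its graph is $\Ana$, so it is $\Borel$-recursive.\end{pf}

\section{A complete set}

Once $M$ is fixed, the recursion in Lemma \ref{fold} needs only finitely much information at each node. This gives continuous reductions.\bigskip

\begin{pf}[Proof of Theorem \ref{complete}] By (\ref{code}), $\cal P$ is $\ca$. We reduce to it the $\ca$-complete set of well-founded trees on $\omega$ (see 27.1 in [K]). Fix $M$ as in Lemma \ref{limit} for the null set $A:=\{\beta\in 2^\omega\mid\forall n~~\beta (2n)=0\}$. For $u\in\omega^n$ and a tree $T$ on $\omega$, we set
$$j(u):=(00)^{u(0)}01\cdots (00)^{u(n-1)}01,\qquad U^T_n:=\bigcup\{ N_{j(u)}\mid u\in T\cap\omega^n\} .$$
The sequences $j(u)$ and $j(v)$ are comparable exactly when $u$ and $v$ are. So $\bigcap_nU^T_n$ is a subset of $A$, which is empty exactly when $T$ is well-founded. Let $g^T$ be the martingale built from $M$ and $(U^T_n)_{n\in\omega}$ in Lemma \ref{fold}, so that $D(g^T)=\bigcap_nU^T_n$.

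By considering the point $s0^\infty$, we see that $N_s\subseteq U^T_n$ if and only if $j(u)\subseteq s$ for some $u\in T\cap\omega^n$. Hence $g^T(s)$ depends only on which of finitely many sequences $u$ belong to $T$. The map $T\mapsto\frac{1}{2}+\frac{1}{6}g^T$ is therefore continuous, and is the required reduction.\end{pf}

\section{References}

\noindent [B-Mi-N]\ \ V. Brattka, J. S. Miller and A. Nies, Randomness and differentiability, {\it Trans. Amer. Math. Soc.} 368 (2016), 581-605

\noindent [D]\ \ J. L. Doob, {\it Measure theory,} Graduate Texts in Mathematics 143, Springer-Verlag, 1994

\noindent [Fo-P]\ \ T. Fowler and D. Preiss, A simple proof of Zahorski's description of non-differentiability sets of Lipschitz functions, {\it Real Anal. Exchange} 34, 1 (2008), 127-138

\noindent [F-KH-N-S]\ \ C. Freer, B. Kjos-Hanssen, A. Nies and F. Stephan, Algorithmic aspects of Lipschitz functions, {\it Computability} 3 (2014), 45-61

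\noindent [Ka1]\ \ G. A. Karagulyan, Characterization of the sets of divergence for sequences of operators with the localization property, {\it Sb. Math.} 202, 1 (2011), 9-33

\noindent [Ka2]\ \ G. A. Karagulyan, On the convergence sets of operator sequences on spaces of homogeneous type, {\it Sb. Math.} 215, 8 (2024), 1065-1090 (numbering as in arXiv:2310.00621)

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995

\noindent [Le-Z]\ \ D. Lecomte and M. Zelen\'y, Universal and complete sets in martingale theory, arXiv:1512.05966 (numbering as in the version of December 2015)

\noindent [L]\ \ A. Louveau, A separation theorem for $\Ana$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378

\noindent [M]\ \ Y. N. Moschovakis, {\it Descriptive set theory,} North-Holland, 1980

\noindent [S-Vo-Ta]\ \ G. Shafer, V. Vovk and A. Takemura, L\'evy's zero-one law in game-theoretic probability, arXiv:0905.0254

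\noindent [T-DB-dC]\ \ N. T'Joens, J. De Bock and G. de Cooman, Continuity properties of game-theoretic upper expectations, arXiv:1902.09406

\noindent [V]\ \ J. Ville, {\it \'Etude critique de la notion de collectif,} Gauthier-Villars, 1939

\noindent [Za]\ \ Z. Zahorski, Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue, {\it Bull. Soc. Math. France} 74 (1946), 147-178

\end{document}
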